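\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Si}{\mathcal S_\infty}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\DS}{\Delta_{\mathrm S}}

\begin{document}

\title[Quantitative solidification on percolation clusters]{Quantitative solidification of porous interfaces on supercritical percolation clusters}
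\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the absorption of a random walk by porous interfaces on the infinite cluster of a percolation model on $\Z^d$, $d\ge3$, possibly with long-range correlations. For an interface of mesh $\epsilon$ and strength $\chi$ that surrounds the starting point at distance $R$, we bound the escape probability by a power of $\epsilon/(\chi R)$, up to a random microscopic cut-off. This strengthens the solidification theorem of Chiarini, Liu and Nitzschner: the convergence has a polynomial rate, the interface need not be confined to a box, and its strength may tend to zero up to the sharp threshold. For Bernoulli bond percolation we obtain the exponent one, together with a matching lower bound. The proof estimates a divergence-free current and does not use resonance sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

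This article gives quantitative bounds on the probability that a random walk on a supercritical percolation cluster $\Si\subseteq\Z^d$, $d\ge3$, escapes to infinity through a porous interface. We treat the site percolation models of \cite{AS19,DRS14}, which include Bernoulli percolation, random interlacements, their vacant set and the level sets of the Gaussian free field. We also treat Bernoulli bond percolation.

Uniform absorption estimates for porous interfaces, called \emph{solidification estimates}, were introduced for Brownian motion by Nitzschner and Sznitman \cite{NS20}, who used them to bound the cost of disconnecting a non-convex body. Chiarini and Nitzschner \cite{CN21} extended them to uniformly elliptic conductances, and Chiarini, Liu and Nitzschner \cite{CLN25} to the clusters considered here. These theorems state a convergence to zero, without a rate, for interfaces of fixed strength. Their proofs go through a multi-scale \emph{resonance set}. Chiarini, Muirhead and Nitzschner \cite{CMN26} recently obtained versions for Riesz capacities, relying on \cite{NS20} in the harmonic case. To our knowledge no polynomial rate was known, even on the full lattice.

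We now describe the results. Let $B(x,r)$ be the set of points of $\Si$ within sup-distance $r$ of $x$. Consider a finite non-empty set $U_0\subseteq\Si$, its complement $U_1=\Si\setminus U_0$, and the set $S$ of points of $U_1$ with a neighbor in $U_0$. As in \cite{CLN25}, for an integer $\epsilon\ge1$ and $\chi\in(0,1)$ the \emph{porous interfaces} attached to $U_0$ are the members of
\begin{equation}\label{eq:porous}
\cS_{U_0,\epsilon,\chi}=\big\{\Sigma\subseteq\Si\text{ finite}:\ P_z[H_\Sigma<\tau_\epsilon]\ge\chi\text{ for all }z\in S\big\}.
\end{equation}
Here $H_\Sigma$ is the entrance time of the walk in $\Sigma$, and $\tau_\epsilon$ is the first time it is at sup-distance at least $\epsilon$ from its starting point. For a compact set $A\subseteq\R^d$ with non-empty interior, put $A_N=(NA)\cap\Z^d$, and for an integer $\ell_*\ge0$ let
\begin{equation}\label{eq:U}
\cU_{\ell_*,N}=\big\{U_0:\ |U_0\cap B(x,2^\ell)|\ge\tfrac12|B(x,2^\ell)|\text{ for all }x\in A_N\cap\Si,\ 0\le\ell\le\ell_*\big\}.
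\end{equation}
Theorem~4.1 of \cite{CLN25} states that for fixed $\chi$ and almost every cluster, $\sup_{x\in A_N\cap\Si}P_x[H_\Sigma=\infty]$ tends to zero as $N\to\infty$ and $\epsilon/2^{\ell_*}\to0$. The convergence is uniform over $U_0\in\cU_{\ell_*,N}$ and $\Sigma\in\cS_{U_0,\epsilon,\chi}$ subject to the growth conditions
\begin{equation}\label{eq:growth}
U_0\subseteq B(0,b_N),\qquad a_N\le2^{\ell_*}\le b_N,\qquad a_N\gg\exp\big\{(\log b_N)^{\frac1{1+\DS/2}}\big\},\qquad b_N\ge cN,
\end{equation}
where $\DS>0$ is an exponent attached to the model.

Our main result is Theorem~\ref{thm:main}. It implies (Corollary~\ref{cor:main}) that for some $\gamma>0$, almost surely, for all large $N$, and simultaneously for \emph{all} $\ell_*$, $\epsilon$, $\chi$, $U_0\in\cU_{\ell_*,N}$ and $\Sigma\in\cS_{U_0,\epsilon,\chi}$,
\begin{equation}\label{eq:intro1}
1-\frac{\capa(\Sigma)}{\capa(A_N\cap\Si)}\ \le\ \sup_{x\in A_N\cap\Si}P_x[H_\Sigma=\infty]\ \le\ C\Big(\frac{(\epsilon/\chi)\vee\varrho_N}{2^{\ell_*}}\Big)^{\gamma},
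\end{equation}
where $\varrho_N=\exp\{C(\log N)^{1/(1+\DS)}\}=N^{o(1)}$. Since \eqref{eq:growth} forces $a_N\gg\varrho_N$, this contains Theorem~4.1 and Corollary~4.2 of \cite{CLN25}. It goes further in three ways.
\begin{enumerate}
\item The rate is polynomial.
\item There is no upper bound on $U_0$ or on $\ell_*$. If $A$ is, for instance, the closure of a Lipschitz domain, then $2^{\ell_*}$ can be replaced by $2^{\ell_*}\vee N$ in \eqref{eq:intro1}, and no part of \eqref{eq:growth} is needed.
\item The strength $\chi$ may tend to zero, provided that $\chi\gg\epsilon/2^{\ell_*}$. This threshold is sharp for every model considered (Proposition~\ref{prop:lower}).
\end{enumerate}

For Bernoulli bond percolation with $p\in(p_c,1]$ we determine the exact order of the escape probability when $U_0$ contains a box around the starting point. Theorem~\ref{thm:sharp} and Proposition~\ref{prop:lower} show that for any $\theta\in(0,1)$, almost surely, for $x\in\Si$ and $R$ large,
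\begin{equation}\label{eq:intro2}
\sup_{U_0\supseteq B(x,R)}\ \sup_{\Sigma\in\cS_{U_0,\epsilon,\chi}}P_x[H_\Sigma=\infty]\ \asymp\ \frac{\epsilon}{\chi R}\wedge1,
\qquad\text{if }R^\theta\le\epsilon\le cR,\quad\epsilon^{2-d}\le\chi\le c.
\end{equation}

Let us explain the proof. Let $f=P_\cdot[H_\Sigma=\infty]$, and let $w$ be the Green function with pole $z$ of the walk killed on $\Sigma$. The current $w\nabla f-f\nabla w$ is divergence-free away from $z$, and its flux through any surface around $z$ equals $f(z)$. It does not change if $w$ is replaced by $u=w-tf$. Whatever $\Sigma$ is, the positive and negative parts of $u$ are subharmonic away from $z$ and have disjoint supports. Hence the \emph{product} of their maxima over a box decays polynomially as the box shrinks. In each small box along the interface we choose $t$ so that the two maxima agree. Then $u$ is small in that box, and so is the current. On boxes of side at least $\epsilon/\chi$ the set $\Sigma$ has a non-degenerate capacity, and this lets us sum the local bounds against the equilibrium measure and the hitting distribution of $\Sigma$. The boxes grow linearly with their distance from the starting point, so remote irregular parts of the cluster play no role.

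Several ingredients are classical. Lemma~\ref{lem:growth} contains a growth lemma in the style of De Giorgi and Landis. Its use for two disjointly supported subsolutions is familiar from two-phase free boundary problems, see e.g.\ \cite{CDS18}. The sharp continuum form of that argument is the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF84}. We transfer it to the cluster with the Green function asymptotics of Dario and Gu \cite{DG21}, in the spirit of large-scale regularity theory (see \cite{AF25} for a two-phase problem in periodic media). The selection of boxes with separated projections in Proposition~\ref{prop:cap} follows an idea used in \cite{DS06} and \cite[Section~4]{NS20}.

The article is organized as follows. Section~\ref{sec:notation} fixes the notation and states the known estimates that we use. Section~\ref{sec:sub} proves the local bound on the current. Section~\ref{sec:main} contains the main theorem and its proof, and Section~\ref{sec:sharp} proves \eqref{eq:intro2}. Appendix~\ref{sec:ACF} derives the form of the Alt--Caffarelli--Friedman inequality needed there.

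Constants $c,C,\dots$ are positive and may change between occurrences, while numbered constants are fixed. They depend only on $d$ and on the law of the cluster, unless we indicate otherwise.

\section{Notation and assumptions on the percolation clusters}\label{sec:notation}

\subsection{Models and minimal scales}

Throughout, $d\ge3$, and $|\cdot|$ and $|\cdot|_2$ denote the sup-norm and the Euclidean norm. For sets, $|\cdot|$ is the cardinality. The law $\bbP$ is of one of two types.
\begin{itemize}
\item[(S)] $\bbP=\bbP^u$ belongs to a family of site percolation measures satisfying the conditions \textbf{P1}, \textbf{P2}, \textbf{D}, \textbf{S1}, \textbf{S2} of \cite{AS19}. This is the Main Assumption of \cite{CLN25}. We write $\DS>0$ for the exponent in \textbf{S1}, by which local uniqueness fails at a large scale $R$ with probability at most $\exp\{-(\log R)^{1+\DS}\}$.
\item[(B)] $\bbP$ is Bernoulli bond percolation with parameter $p\in(p_c,1]$.
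\end{itemize}
In both cases there is almost surely a unique infinite cluster $\Si$. The assumptions enter only through Proposition~\ref{prop:input} below.

A \emph{minimal scale} is a family $\rho=(\rho(y))_{y\in\Z^d}$ of random variables $\rho(y)\ge1$ such that, with constants that may depend on the family, for all $y\in\Z^d$ and $r\ge1$,
\begin{equation}\label{eq:tail}
\bbP[\rho(y)>r]\le
\begin{cases}
C\exp\{-c(\log r)^{1+\DS}\}&\text{in case (S)},\\
C\exp\{-r^{c}\}&\text{in case (B)}.
\end{cases}
\end{equation}
The maximum of two minimal scales is a minimal scale. For $\theta\in(0,1)$, so is
\[
\rho^{[\theta]}(x)=\sup_{y\in\Z^d}\big(\rho(y)^{1/\theta}-|y-x|\big)\ \ge\ \rho(x)^{1/\theta},
\]
because $\bbP[\rho^{[\theta]}(x)>r]\le\sum_y\bbP[\rho(y)>(r+|y-x|)^\theta]$. By definition,
\begin{equation}\label{eq:env}
r\ge\rho^{[\theta]}(x)\quad\Longrightarrow\quad\rho(y)\le(r+|y-x|)^\theta\ \text{ for all }y\in\Z^d.
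\end{equation}

\subsection{Random walk and potential theory}

We write $z\sim z'$ for neighbors in the graph $\Si$. For $y\in\Z^d$, $r\ge0$ and $v:\Si\to\R$, we set
\[
B(y,r)=\{z\in\Si:|z-y|\le r\},\qquad M_v(y,r)=\max_{B(y,r)}|v|,\qquad\Delta v(z)=\sum_{z'\sim z}\big(v(z')-v(z)\big).
\]
The function $v$ is subharmonic in a set if $\Delta v\ge0$ on that set. Under $P_z$, the process $X$ is the constant-speed simple random walk on $\Si$ started at $z$, and $T_D$ is its exit time from $D$. Let $g_D(z,z')$ be the expected time spent at $z'$ before $T_D$, divided by the degree of $z'$, and put $g=g_{\Si}$. These kernels are symmetric. We write $g_Dm=\sum_{z'}g_D(\cdot,z')m(z')$, so that $\Delta g_Dm=-m$ on $D$.

A finite set $Z\subseteq\Si$ has an equilibrium measure $e_Z$. It is carried by the inner boundary of $Z$, has total mass $\capa(Z)$, and satisfies
\begin{equation}\label{eq:lastexit}
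P_z[H_Z<\infty]=ge_Z(z).
\end{equation}
Capacity is monotone and subadditive. The number $1/\capa(Z)$ is the minimum of the energy $\sum_{z,z'}\nu(z)g(z,z')\nu(z')$ over probability measures $\nu$ on $Z$. Moreover, $\capa(Z)$ is at most the Dirichlet energy of any finitely supported function equal to $1$ on $Z$. A linear cut-off therefore gives
\begin{equation}\label{eq:capball}
\capa(B(y,r))\le Cr^{-2}|B(y,2r)|\le Cr^{d-2},\qquad r\ge1.
\end{equation}
We refer to \cite{Bar17} for these facts.

\subsection{Known estimates}

\begin{proposition}\label{prop:input}
There is a minimal scale $\rho_0$ such that almost surely $B(y,\rho_0(y))\ne\varnothing$ for all $y\in\Z^d$, and for all $y,z\in\Si$,
\begin{align}
g(y,z)&\le g(y,y)\le\rho_0(y),\label{eq:diag}\\
c|y-z|^{2-d}&\le g(y,z)\le C|y-z|^{2-d}\qquad\text{if }|y-z|\ge\rho_0(y).\label{eq:green}
\end{align}
In case \textup{(B)} there is also a constant $a>0$, and for each $\theta\in(0,1)$ a minimal scale $\bar\rho_\theta$, such that almost surely, for all $y,z\in\Si$,
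\begin{equation}\label{eq:hom}
\big|g(y,z)-a|y-z|_2^{2-d}\big|\le C(\theta)|y-z|^{1-d+\theta}\qquad\text{if }|y-z|\ge\bar\rho_\theta(y).
\end{equation}
\end{proposition}

In case (S), the three properties of $\rho_0$ come from Remark~1.9(2), Theorem~1.15 (integrated in time) and Theorem~1.17 of \cite{Sap17}. These remain valid under \textbf{D} by \cite[Corollary~6.5]{AS19}. In case (B), the first property follows from percolation in disjoint slabs \cite{GM90}, and \eqref{eq:diag} from \cite[Theorem~1]{Bar04}. The estimate \eqref{eq:hom}, which implies \eqref{eq:green}, is \cite[Theorem~2]{DG21}.

From now on we fix a configuration for which these statements hold and the minimal scales in use are finite. All remaining arguments are deterministic, apart from one application of the Borel--Cantelli lemma.

\section{Subharmonic functions above the minimal scale}\label{sec:sub}

The aim of this section is Proposition~\ref{prop:current}, which bounds the current in one box. We start with some standard consequences of Proposition~\ref{prop:input}. Put $\rho_1=400\vee\rho_0^{[1/d]}$.

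\begin{lemma}\label{lem:basic}
There are $c_0>0$ and a power of two $K\ge4$ such that the following holds for $y\in\Z^d$, $r\ge\rho_1(y)$, $D=B(y,Kr)$ and $Z\subseteq B(y,r)$.
\begin{itemize}
\item[(i)] $|B(y,r)|\ge c_0r^d$.
\item[(ii)] $\sum_{z'\in B(y,r)}g(z,z')\le Cr^2$ for $z\in B(y,r)$, and $\capa(Z)\ge c|Z|r^{-2}$.
\item[(iii)] $P_z[H_Z<T_D]\ge c\,\capa(Z)r^{2-d}$ for $z\in B(y,2r)$.
\item[(iv)] If $h\ge0$ is harmonic in $D$, then $\max_{B(y,r)}h\le C\min_{B(y,r)}h$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:env}, $\rho_0(z)\le(2r)^{1/d}\le r/10$ whenever $|z-y|\le r$.

(i) Pick $z\in B(y,r/10)$ and let $F=B(z,r/4)$. By \eqref{eq:lastexit}, \eqref{eq:green} and \eqref{eq:capball},
\[
1=ge_F(z)\le Cr^{2-d}\capa(F)\le Cr^{-d}|B(y,r)|.
\]

(ii) By \eqref{eq:diag} and \eqref{eq:green}, the sum is at most $C\rho_0(z)^{d+1}+Cr^2\le Cr^2$. So the uniform probability measure on a non-empty $Z$ has energy at most $Cr^2/|Z|$.

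(iii) Let $\Gamma=\{z'\in\Si:|z'-y|=\lfloor2r\rfloor\}$. For $z\in B(y,r)$ and $z'\in\Gamma$ we have $g_D(z,z')=g(z,z')-E_{z'}[g(z,X_{T_D})]$, and the last term is at most $C((K-1)r)^{2-d}$. We can thus fix $K$ so large that
\begin{equation}\label{eq:killed}
cr^{2-d}\le g_D(z,z')\le Cr^{2-d},\qquad z\in B(y,r),\ z'\in\Gamma.
\end{equation}
The last-exit decomposition in $D$ gives $P_{z'}[H_Z<T_D]\ge g_De_Z(z')$, which proves the claim on $\Gamma$. It extends to $B(y,2r)$, since a walk started there visits $\Gamma$ before $T_D$.

(iv) Let $F=B(y,2r)$ and $\tilde h=E_\cdot[h(X_{H_F});H_F<T_D]\le h$. This function equals $h$ on $F$, vanishes outside $D$, is harmonic in $D\setminus\Gamma$, and satisfies $\Delta\tilde h\le0$ on $\Gamma$. Hence $\tilde h=g_Dm$ with $m\ge0$ carried by $\Gamma$, and \eqref{eq:killed} applies.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $r\ge\rho_1(y)$. If $v\ge0$ is subharmonic in $D=B(y,Kr)$ and vanishes on $Z\subseteq B(y,r)$, then
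\begin{align}
M_v(y,r)&\le\big(1-c\,\capa(Z)r^{2-d}\big)\,M_v(y,2Kr),\label{eq:decay}\\
\capa(Z)\,M_v(y,r)&\le C\sum_{z\in D}\Delta v(z).\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
Optional stopping at $H_Z\wedge T_D$ and Lemma~\ref{lem:basic}(iii) give \eqref{eq:decay}. The function $h=v+g_D\Delta v$ is harmonic in $D$, dominates $v$, and equals $g_D\Delta v$ on $Z$. By Lemma~\ref{lem:basic}(iv) and $g_De_Z\le1$,
\[
c\,\capa(Z)M_v(y,r)\le\sum_Ze_Z\,h=\sum_D(\Delta v)\,g_De_Z\le\sum_D\Delta v.\qedhere
\]
\end{proof}

For $\rho_1(y)\le r\le R$, let $\Lambda(y,r,R)\in[0,1]$ be the smallest number such that
\begin{equation}\label{eq:Lambda}
M_{v_+}(y,r)\,M_{v_-}(y,r)\le\Lambda(y,r,R)^2\,M_{v_+}(y,R)\,M_{v_-}(y,R)
\end{equation}
for all $v_+,v_-\ge0$ that are subharmonic in $B(y,R)$ and satisfy $v_+v_-=0$. Clearly
\begin{equation}\label{eq:submult}
\Lambda(y,r,R)\le\Lambda(y,r,t)\,\Lambda(y,t,R),\qquad r\le t\le R.
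\end{equation}

\begin{lemma}\label{lem:two}
There is a constant $\alpha\in(0,\frac12]$ such that $\Lambda(y,r,R)\le C(r/R)^\alpha$ for $\rho_1(y)\le r\le R$.
\end{lemma}

\begin{proof}
Let $t\ge\rho_1(y)$. One of $v_+,v_-$ vanishes on at least half of $B(y,t)$. This set has capacity at least $ct^{d-2}$, by Lemma~\ref{lem:basic}(i),(ii). So \eqref{eq:decay} gives $\Lambda(y,t,2Kt)^2\le1-c$, and we iterate with \eqref{eq:submult}.
\end{proof}

\begin{proposition}\label{prop:current}
Let $r\ge\rho_1(y)$ and $R\ge3r$. Let $f,w\ge0$ vanish on an arbitrary set $\Sigma\subseteq\Si$ and be harmonic in $B(y,R)\setminus\Sigma$. Then, with all maxima taken over boxes centered at $y$,
\begin{multline}\label{eq:current}
\sum_{z\in B(y,r)}\sum_{z'\sim z}|w(z)f(z')-w(z')f(z)|\\
\le C\,\Lambda(y,3r,R)\,r^{d-1}\big(M_f(3r)M_w(3r)M_f(R)M_w(R)\big)^{1/2}.
\end{multline}
\end{proposition}

\begin{proof}
Denote the left-hand side by $J(w,f)$. Any linear combination $u$ of $f$ and $w$ satisfies $u\Delta u=0$ on $B(y,R)$. Let $\psi$ be a $(2/r)$-Lipschitz function equal to $1$ on $B(y,3r/2)$ and to $0$ outside $B(y,2r)$. Summation by parts gives the Caccioppoli inequality
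\[
\sum_{z\sim z'}\big((\psi u)(z)-(\psi u)(z')\big)^2=-\sum_z\psi^2u\Delta u+\sum_{z\sim z'}u(z)u(z')\big(\psi(z)-\psi(z')\big)^2\le Cr^{d-2}M_u(3r)^2,
\]
where each edge is counted once. For two such combinations $u$ and $v$, write
\[
u(z)v(z')-u(z')v(z)=u(z)\big(v(z')-v(z)\big)-v(z)\big(u(z')-u(z)\big).
\]
The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:crude}
J(u,v)\le Cr^{d-1}M_u(3r)M_v(3r).
\end{equation}

We may assume that $M_f(3r)$ and $M_w(3r)$ are positive. For $t\ge0$ let $u=w-tf$, with positive and negative parts $u_\pm$. The difference $M_{u_+}(3r)-M_{u_-}(3r)$ is continuous in $t$, positive at $t=0$, and negative for large $t$. Choose $t>0$ for which it vanishes.

Both $u_+$ and $u_-$ are subharmonic in $B(y,R)$. Indeed, on $\Sigma$ they attain their minimum $0$, and elsewhere $u$ is harmonic. Since $u_+\le w$ and $u_-\le tf$,
\begin{equation}\label{eq:usmall}
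M_u(3r)^2=M_{u_+}(3r)M_{u_-}(3r)\le\Lambda(y,3r,R)^2\,t\,M_w(R)M_f(R).
\end{equation}
By bilinearity and antisymmetry, $J(u,f)=J(w,f)$ and $J(u,w)=tJ(w,f)$. Hence, by \eqref{eq:crude},
\[
J(w,f)^2=t^{-1}J(u,f)J(u,w)\le Ct^{-1}r^{2d-2}M_u(3r)^2M_f(3r)M_w(3r).
\]
Inserting \eqref{eq:usmall} proves the claim.
\end{proof}

\section{Solidification of porous interfaces with a polynomial rate}\label{sec:main}

We now state the main result and deduce \eqref{eq:intro1}. The proof then has three steps. We bound the capacity of $\Sigma$ in boxes of side at least $\epsilon/\chi$, estimate the flux through a family of such boxes, and finally average over the starting point. Define the minimal scales
\[
\rho_2=\rho_1^{[1/(2d)]},\qquad\cR=\rho_2^{[1/2]},\qquad\text{so that }\rho_0\le\rho_1\le\rho_2\le\cR.
\]

\begin{theorem}[cases (S) and (B)]\label{thm:main}
For every $\vartheta\in(0,1)$ there are constants $\gamma(\vartheta),C(\vartheta)>0$ such that the following holds almost surely. Let $x\in\Si$, let $U_0\subseteq\Si$ be finite and non-empty, and let $\epsilon\ge1$, $\chi\in(0,1)$, $\ell_*\ge0$ and $r_0\ge(\epsilon/\chi)\vee\cR(x)$. Suppose that
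\begin{equation}\label{eq:density}
|U_0\cap B(x,2^\ell)|\ge\vartheta|B(x,2^\ell)|\qquad\text{for all integers $\ell$ with }r_0\le2^\ell\le2^{\ell_*}.
\end{equation}
Then every $\Sigma\in\cS_{U_0,\epsilon,\chi}$ satisfies
\begin{equation}\label{eq:main}
P_x[H_\Sigma=\infty]\le C(\vartheta)\big(r_0/2^{\ell_*}\big)^{\gamma(\vartheta)}.
\end{equation}
\end{theorem}

Put $\varrho_N=\exp\{C_0(\log N)^{1/(1+\DS)}\}$ in case (S) and $\varrho_N=(\log N)^{C_0}$ in case (B), with $C_0$ a large constant. A compact set $A$ satisfies the \emph{corkscrew condition} if there is $c_A>0$ such that, for all $\xi\in A$ and $t\in(0,1]$, the set $A\cap(\xi+[-t,t]^d)$ contains a translate of $[-c_At,c_At]^d$. Closures of bounded Lipschitz domains are examples.

\begin{corollary}\label{cor:main}
Let $A\subseteq\R^d$ be compact with non-empty interior. Almost surely, for all large $N$, and all $\ell_*\ge0$, $\epsilon\ge1$, $\chi\in(0,1)$, $U_0\in\cU_{\ell_*,N}$ and $\Sigma\in\cS_{U_0,\epsilon,\chi}$, each of the quantities
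\[
\sup_{x\in A_N\cap\Si}P_x[H_\Sigma=\infty],\qquad\sup_{x\in\Si}\big(P_x[H_\Sigma=\infty]-P_x[H_{A_N}=\infty]\big),\qquad1-\frac{\capa(\Sigma)}{\capa(A_N\cap\Si)}
\]
is at most $C\big(((\epsilon/\chi)\vee\varrho_N)/2^{\ell_*}\big)^\gamma$, where $\gamma=\gamma(\frac12)$. Under the corkscrew condition, $2^{\ell_*}$ can be replaced by $2^{\ell_*}\vee N$ in this bound, with $C$ and $\gamma>0$ depending on $A$.
\end{corollary}

\begin{proof}
By \eqref{eq:tail} and the Borel--Cantelli lemma, if $C_0$ is large then $\max_{A_N}\cR\le\varrho_N$ for all large $N$. Theorem~\ref{thm:main} now bounds the first quantity. The second is at most the first, by the strong Markov property at $H_{A_N}$. So is the third, because with $F=A_N\cap\Si$,
\[
\capa(\Sigma)\ge\sum_z e_\Sigma(z)\,ge_F(z)=\sum_xe_F(x)P_x[H_\Sigma<\infty].
\]

Assume the corkscrew condition, and let $x\in A_N\cap\Si$ and $4\varrho_N/c_A\le r\le N$. There is $y\in A_N$ with $B(y,c_Ar/2)\subseteq A_N\cap B(x,r-1)$. By the case $\ell=0$ of \eqref{eq:U}, each point of this box is within distance $1$ of $U_0$. So Lemma~\ref{lem:basic}(i) gives $|U_0\cap B(x,r)|\ge3^{-d}c_0(c_Ar/2)^d$. Thus Theorem~\ref{thm:main} also applies with $\vartheta=\vartheta(A)$, $r_0=(\epsilon/\chi)\vee(4\varrho_N/c_A)$, and $\lfloor\log_2N\rfloor$ in place of $\ell_*$.
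\end{proof}

For the rest of this section we fix $U_0,\epsilon,\chi$ and $\Sigma\in\cS_{U_0,\epsilon,\chi}$, and write
\begin{equation}\label{eq:f}
f(z)=P_z[H_\Sigma=\infty],\qquad\text{so that}\quad0\le f\le1,\quad f=0\text{ on }\Sigma,\quad\Delta f=e_\Sigma.
\end{equation}

\subsection{Capacity in balanced boxes}

For $\kappa>0$, we call $B(y,r)$ \emph{$\kappa$-balanced} if $|U_i\cap B(y,r)|\ge\kappa r^d$ for $i=0,1$. In this subsection and the next, constants may depend on $\kappa$.

\begin{lemma}\label{lem:smallcap}
If $s\ge\rho_1(y)\vee\epsilon$ and $B(y,s)$ is $\kappa$-balanced, then
\[
\capa\big(\Sigma\cap B(y,2Ks)\big)\ge c\,(\chi\vee s^{-d})\,s^{d-2}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma'=\Sigma\cap B(y,2Ks)$. By Lemma~\ref{lem:basic}(ii),(iii), a walk started in $B(y,s)$ has probability at least $c$ to visit $U_0\cap B(y,s)$ and then $U_1\cap B(y,s)$ before leaving $B(y,Ks)$. On this event it visits $S\cap B(y,Ks)$. From any point of that set it hits $\Sigma'$ with probability at least $\chi$. Hence $ge_{\Sigma'}\ge c\chi$ on $B(y,s)$. Sum this over $B(y,s)$, and use Lemma~\ref{lem:basic}(i) at radius $s$ and (ii) at radius $2Ks$. This gives $c\chi s^d\le Cs^2\capa(\Sigma')$. In particular $\Sigma'\ne\varnothing$, so Lemma~\ref{lem:basic}(ii) also gives $\capa(\Sigma')\ge cs^{-2}$.
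\end{proof}

The factor $\chi$ disappears once the side of the box reaches $\epsilon/\chi$.

\begin{proposition}\label{prop:cap}
If $L\ge\rho_2(y)\vee(\epsilon/\chi)$ and $B(y,L)$ is $\kappa$-balanced, then
\[
\capa\big(\Sigma\cap B(y,5KL)\big)\ge cL^{d-2}.
\]
\end{proposition}

\begin{proof}
Let $s=\epsilon\vee\lceil L^{1/(d+1)}\rceil\le L$ and $n=\lceil L/s\rceil$, so that $L\le ns\le2L$. If $s=\epsilon$, then $n\ge1/\chi$. Otherwise $s^{d+1}\le2^{d+1}L$. In both cases
\begin{equation}\label{eq:n}
\chi^{-1}\wedge s^d\le Cn.
\end{equation}
For $k\in Q=\{-n,\dots,n\}^d$ put $y_k=y+sk$. By \eqref{eq:env}, $\rho_1(y_k)\le(3L)^{1/(2d)}\le s$. Let $\kappa'=\frac12(c_0\wedge5^{-d}\kappa)$ and
\[
Q_i=\{k\in Q:|U_i\cap B(y_k,s)|\ge\kappa's^d\},\qquad i=0,1.
\]
Lemma~\ref{lem:basic}(i) shows that $Q_0\cup Q_1=Q$. The boxes $B(y_k,s)$ cover $B(y,L)$, so $\kappa L^d\le|Q_i|(3s)^d+\kappa'(5L)^d$. Therefore $|Q_i|\ge cn^d$.

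Call $k\in Q$ \emph{mixed} if it is within distance $1$ of both $Q_0$ and $Q_1$. In that case $B(y_k,2s)$ is $2^{-d}\kappa'$-balanced. Join each pair in $Q_0\times Q_1$ by the lattice path that adjusts the coordinates $1,\dots,d$ in this order. The first point of the path in $Q_1$ is mixed. The $j$-th segment of the path lies on a line in direction $j$, and a given line plays this role for at most $(2n+1)^{d+1}$ pairs. So at least $cn^{d-1}$ axis-parallel lines contain a mixed point. Keeping one direction and thinning out, we find a set $\cM$ of at least $cn^{d-1}$ mixed points whose projections along that direction are at mutual distance at least $20K$.

For $k\in\cM$, let $\nu_k$ be the normalized equilibrium measure of $\Sigma\cap B(y_k,4Ks)$. By Lemma~\ref{lem:smallcap} and \eqref{eq:n}, its energy is at most $Cns^{2-d}$. For distinct $k,k'\in\cM$, the supports of $\nu_k$ and $\nu_{k'}$ are at distance at least $s|k-k'|/2\ge10Ks$. This exceeds $\rho_0$ on these supports, by \eqref{eq:env}, so \eqref{eq:green} applies. The measure $|\cM|^{-1}\sum_{k\in\cM}\nu_k$ therefore has energy at most
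\[
\frac{Cs^{2-d}}{|\cM|}\Big(n+\sum_{m\in\Z^{d-1},\,0<|m|\le2n}|m|^{2-d}\Big)\le C(ns)^{2-d}\le CL^{2-d}.
\]
It is carried by $\Sigma\cap B(y,5KL)$, which proves the claim.
\end{proof}

\subsection{The flux through the interface}

Set $K_1=15K$, $K_2=4KK_1$ and $\delta_0=1/(2KK_2)$. Given $x\in\Si$, $r\ge1$ and $\delta\in(0,\delta_0]$, we work near $y$ at the scale $L(y)=\delta(r+|y-x|)$. We assume that
\begin{equation}\label{eq:H}
L(y)\ge\rho_2(y)\vee(\epsilon/\chi)\qquad\text{for all }y\in\Si.
\end{equation}
For $\kappa\in(0,c_0/2]$, we replace $U_0$ by the finite set
\begin{equation}\label{eq:I}
I=\{y\in\Si:|U_0\cap B(y,L(y))|\ge\kappa L(y)^d\}.
\end{equation}

\begin{proposition}\label{prop:flux}
Assume \eqref{eq:H}. There are finitely many points $y_i\in\Si$ and numbers $m_i\ge0$ with the following properties, where $L_i=L(y_i)$. Each box $B(y_i,3L_i)$ meets $U_1$, and
\begin{equation}\label{eq:total}
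\sum_i(r+|y_i-x|)^{2-d}m_i\le C.
\end{equation}
Moreover, for every $z\in I$, writing $D_i=|z-y_i|$,
\begin{equation}\label{eq:flux}
f(z)^2\le C\sum_i\lambda_i^2\,(L_i+D_i)^{2-d}m_i,\qquad
\lambda_i=\begin{cases}\Lambda(y_i,3L_i,D_i/2)&\text{if }D_i\ge K_2L_i,\\1&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
We may assume $I\ne\varnothing$.

\emph{Step 1: a cut-off.} Let $\phi(y)=(1-\dist(y,I)/L(y))_+$, with the distance taken in sup-norm. This function equals $1$ on $I$, and it has finite support because $\delta<1$. Call $y\in\Si$ \emph{active} if $\phi(y)\ne\phi(y')$ for some $y'\sim y$. Since $L(\cdot)$ is $\delta$-Lipschitz, an active point $y$ satisfies
\begin{equation}\label{eq:gradphi}
\dist(y,I)\le L(y)+2,\qquad|\phi(y)-\phi(y')|\le C/L(y)\quad\text{for all }y'\sim y.
\end{equation}
Thus $I$ has a point within distance $L(y)+2$ of $y$. Also, $y$ or one of its neighbors lies outside $I$, and any $y'\notin I$ satisfies $|U_1\cap B(y',L(y'))|\ge\kappa L(y')^d$ by Lemma~\ref{lem:basic}(i). At both of these points, $L(\cdot)$ lies in $[L(y)/2,3L(y)/2]$. Hence $B(y,3L(y))$ is $6^{-d}\kappa$-balanced, and in particular it meets $U_1$. Proposition~\ref{prop:cap} gives
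\begin{equation}\label{eq:thick}
\capa\big(\Sigma\cap B(y,K_1L(y))\big)\ge cL(y)^{d-2}\qquad\text{for all active }y.
\end{equation}

\emph{Step 2: a covering.} Choose active points $y_1,y_2,\dots$ one at a time, each outside the boxes $B(y_j,L_j)$ already chosen, until these boxes cover all active points. Then $|y_i-y_j|>L_i\wedge L_j$ for $i\ne j$. Put
\[
B_i^*=B(y_i,KK_2L_i),\qquad m_i=e_\Sigma(B_i^*).
\]
For $y\in B_i^*$ we have $|L(y)-L_i|\le L_i/2$. So the centers of the boxes $B_i^*$ containing a given point $y$ are $L(y)/2$-separated and lie within distance $CL(y)$ of $y$. Thus the $B_i^*$ have bounded overlap. Since $r\ge\rho_0(x)$, the bound \eqref{eq:green} and the minimum principle give $g(x,y)\ge c(r+|y-x|)^{2-d}$ for all $y\in\Si$. On $B_i^*$ this is at least $c(r+|y_i-x|)^{2-d}$. Now \eqref{eq:total} follows from $ge_\Sigma(x)\le1$.

\emph{Step 3: the flux.} Fix $z\in I$. We may assume $z\notin\Sigma$. Suppose first that $D_i<K_2L_i$ for some $i$. Then \eqref{eq:mass} at radius $K_2L_i$ and \eqref{eq:thick} give $f(z)^2\le f(z)\le CL_i^{2-d}m_i$, which implies \eqref{eq:flux}.

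Suppose now that $D_i\ge K_2L_i$ for all $i$. The function $w=g_{\Si\setminus\Sigma}(z,\cdot)$ vanishes on $\Sigma$, and
\[
\Delta w=\pi-1_{\{z\}},\qquad\text{where }\pi(y)=P_z[H_\Sigma<\infty,\,X_{H_\Sigma}=y].
\]
Let $j(y,y')=w(y)f(y')-w(y')f(y)$. Then
\[
\sum_{y'\sim y}j(y,y')=(w\Delta f-f\Delta w)(y)=f(z)1_{\{y=z\}}.
\]
Multiply by $\phi(y)$ and sum over $y$. Using $\phi(z)=1$, the antisymmetry of $j$ and \eqref{eq:gradphi}, we get
\begin{equation}\label{eq:parts}
f(z)=\frac12\sum_y\sum_{y'\sim y}j(y,y')\big(\phi(y)-\phi(y')\big)\le C\sum_i\frac1{L_i}\sum_{y\in B(y_i,L_i)}\sum_{y'\sim y}|j(y,y')|.
\end{equation}

We apply Proposition~\ref{prop:current} at $y_i$ with the radii $L_i$ and $D_i/2$. The distance from $z$ to $B(y_i,D_i/2)$ is at least $D_i/2\ge L_i+\delta D_i\ge L(z)\ge\rho_0(z)$. So on this box $w$ is subharmonic, and harmonic off $\Sigma$, and we have $w\le g(z,\cdot)\le CD_i^{2-d}$ and $f\le1$. Furthermore, \eqref{eq:mass} at radius $K_1L_i$ and \eqref{eq:thick} give
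\[
L_i^{d-2}M_f(y_i,3L_i)\le Cm_i,\qquad L_i^{d-2}M_w(y_i,3L_i)\le C\pi(B_i^*).
\]
Hence \eqref{eq:parts} and \eqref{eq:current} yield
\[
f(z)\le C\sum_i\lambda_i\big(D_i^{2-d}m_i\big)^{1/2}\pi(B_i^*)^{1/2}.
\]
By bounded overlap $\sum_i\pi(B_i^*)\le C$, and \eqref{eq:flux} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Constants in this proof may depend on $\vartheta$. Let $R=2^{\ell_*}$, $q=r_0/R$ and $\delta=q^{1/4}$. We may assume $\delta\le\delta_0$. Let $r$ be a power of two with $\sqrt qR\le r\le R$, so that $\delta^2r\ge r_0\ge1$. Then $L(y)\ge r_0\ge\epsilon/\chi$. Also $L(y)\ge(r+|y-x|)^{1/2}\ge\rho_2(y)$, by \eqref{eq:env}. Thus \eqref{eq:H} holds.

We first show that $I$ fills a positive fraction of $B(x,2r)$. For $z\in B(x,r)$ we have $\rho_1(z)\le\rho_2(z)^{1/2}\le L(z)/2\le\delta r$. For $y\in B(x,2r)$ we have $\delta r\le L(y)\le3\delta r$. By \eqref{eq:density}, Lemma~\ref{lem:basic}(i) and double counting,
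\begin{align*}
\vartheta c_0^2r^d(\delta r)^d&\le\sum_{z\in U_0\cap B(x,r)}|B(z,\delta r)|\le\sum_{y\in B(x,2r)}|U_0\cap B(y,L(y))|\\
&\le(9\delta r)^d\big(|I\cap B(x,2r)|+\kappa(5r)^d\big).
\end{align*}
We fix $\kappa=\kappa(\vartheta)$ so small that this gives $|I\cap B(x,2r)|\ge cr^d$.

Next we average \eqref{eq:flux} over $z$. Lemma~\ref{lem:two} gives $\lambda_i\le C(L_i/(L_i+D_i))^\alpha$. Since $\alpha\le\frac12$,
\[
\sum_{z\in B(x,2r)}\frac{L_i^{2\alpha}}{(L_i+|z-y_i|)^{d-2+2\alpha}}\le\frac{Cr^dL_i^{2\alpha}}{(r+|y_i-x|)^{d-2+2\alpha}}=\frac{Cr^d\delta^{2\alpha}}{(r+|y_i-x|)^{d-2}}.
\]
Together with \eqref{eq:total}, this shows that
\[
\sum_{z\in I\cap B(x,2r)}f(z)^2\le C\delta^{2\alpha}r^d.
\]
So there is a constant $C_1$ such that $f\le C_1\delta^\alpha$ on at least half of $I\cap B(x,2r)$.

The function $v=(f-C_1\delta^\alpha)_+$ is subharmonic on $\Si$, is at most $1$, and does not depend on $r$. By Lemma~\ref{lem:basic}(ii), it vanishes on a subset of $B(x,2r)$ of capacity at least $cr^{d-2}$. Hence \eqref{eq:decay} gives
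\[
M_v(x,2r)\le(1-c)M_v(x,4Kr).
\]
We use this for all $r=(2K)^{-k}R\ge\sqrt qR$ with integer $k\ge0$. There are at least $c\log(1/q)$ such values, so $v(x)\le q^c$. We conclude that $f(x)\le C_1q^{\alpha/4}+q^c$, which proves \eqref{eq:main}.\qed

\section{The optimal rate}\label{sec:sharp}

This section proves the two bounds in \eqref{eq:intro2}. We fix $\theta\in(0,1)$ and let constants depend on it.

\begin{theorem}[case (B)]\label{thm:sharp}
There is a minimal scale $\cR_\theta$ such that almost surely, for all $x\in\Si$, $R\ge\cR_\theta(x)$, finite $U_0\supseteq B(x,R)$, $\epsilon\ge1$, $\chi\in(0,1)$ and $\Sigma\in\cS_{U_0,\epsilon,\chi}$,
\begin{equation}\label{eq:sharp}
P_x[H_\Sigma=\infty]\le C\,\frac{(\epsilon/\chi)\vee R^\theta}{R}.
\end{equation}
\end{theorem}

\begin{proposition}[cases (S) and (B)]\label{prop:lower}
There are $c_1>0$ and a minimal scale $\cR'_\theta$ such that the following holds almost surely. Let $x\in\Si$, $R\ge\cR'_\theta(x)$, $R^\theta\le\epsilon\le c_1R$ and $\epsilon^{2-d}\le\chi\le c_1$. Then there are a finite set $U_0\supseteq B(x,R)$ and $\Sigma\in\cS_{U_0,\epsilon,\chi}$ with
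\begin{equation}\label{eq:lower1}
P_x[H_\Sigma=\infty]\ge1-C\chi R/\epsilon.
\end{equation}
In case \textup{(B)} the same $\Sigma$ also satisfies
\begin{equation}\label{eq:lower2}
P_x[H_\Sigma=\infty]\ge c\Big(\frac{\epsilon}{\chi R}\wedge1\Big).
\end{equation}
\end{proposition}

\subsection{The two-phase inequality with exponent one}

We need the following continuum statement, which is proved in Appendix~\ref{sec:ACF}.

\begin{lemma}\label{lem:ACF}
Let $v_+,v_-\ge0$ be Lipschitz and subharmonic on a neighborhood of $\{|\xi|_2\le R\}$ in $\R^d$, with $v_+v_-=0$. Let $M_\pm(t)=\max_{|\xi|_2\le t}v_\pm(\xi)$. Then
\[
M_+(r)M_-(r)\le C(r/R)^2M_+(R)M_-(R),\qquad0<r\le R.
\]
\end{lemma}

\begin{proposition}[case (B)]\label{prop:ACF}
There is a minimal scale $\rho_3\ge\rho_1$ such that $\Lambda(y,r,R)\le Cr/R$ whenever $\rho_3(y)\vee R^\theta\le r\le R$.
\end{proposition}

\begin{proof}
Let $\rho_3=C\vee(\rho_1\vee\bar\rho_{1/2})^{[1/8]}$ with $C$ large. It suffices to treat the case $r\ge R^{1-\alpha/4}$, with $\alpha$ from Lemma~\ref{lem:two}. Indeed, the radii $r\vee R^{(1-\alpha/4)^k}$, $k\ge0$, reach $r$ after a bounded number of steps, and \eqref{eq:submult} applies. By \eqref{eq:env}, both $\rho_1$ and $\bar\rho_{1/2}$ are at most $R^{1/4}$ within distance $R$ of $y$. Let $v_\pm$ be as in \eqref{eq:Lambda}, normalized so that $M_{v_\pm}(y,R)=1$.

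\emph{Step 1: potentials.} By \eqref{eq:green} and \eqref{eq:capball}, we can fix a constant $b\in(0,\frac14)$ such that $h=P_\cdot[H_{B(y,bR)}<\infty]$ is at most $\frac12$ outside $B(y,R/2)$. Define $p_\pm=(2-v_\pm)\wedge2h$ on $B(y,R)$, and $p_\pm=2h$ elsewhere. Then $p_\pm=2-v_\pm$ on $B(y,bR)$, and $p_\pm=2h$ outside $B(y,R/2)$. It follows that $p_\pm$ is superharmonic on $\Si$. Since $p_\pm-2h$ has finite support, \eqref{eq:lastexit} shows that $p_\pm=gm_\pm$, where $m_\pm=-\Delta p_\pm\ge0$ has finite support.

With $s=R^{1/2}$, define on $\R^d$ the Lipschitz superharmonic functions
\[
\bar p_\pm(\xi)=a\sum_{z'}\big(|\xi-z'|_2\vee s\big)^{2-d}m_\pm(z').
\]

\emph{Step 2: comparison.} Let $\xi\in\R^d$ with $|\xi-y|\le bR/2$. Choose $z\in\Si$ with $|z-\xi|\le R^{1/4}+1$, taking $z=\xi$ if $\xi\in\Si$. Let $T$ be the exit time from $D=\{z'\in\Si:|z'-z|_2\le s\}$. For every $z'\in\Si$, symmetry and \eqref{eq:hom} give
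\begin{align*}
E_z[g(X_T,z')]&=g(z,z')-g_D(z,z')=E_{z'}[g(z,X_T)]\\
&=\big(1+O(R^{-1/4})\big)\,a\big(|z-z'|_2\vee s\big)^{2-d}.
\end{align*}
Replacing $z$ by $\xi$ in the last expression costs another factor $1+O(R^{-1/4})$. We sum against $m_\pm$ and use that $p_\pm\le2$ and $X_T\in B(y,bR)$ under $P_z$. This gives $\bar p_\pm(\xi)=2-E_z[v_\pm(X_T)]+O(R^{-1/4})$. As $v_\pm$ is subharmonic,
\begin{equation}\label{eq:compare}
v_\pm(z)-CR^{-1/4}\le2-\bar p_\pm(\xi)\le M_{v_\pm}(z,2s)+CR^{-1/4}.
\end{equation}

\emph{Step 3: disjoint supports.} Lemma~\ref{lem:two} at $z$, with the radii $2s$ and $R/2$, shows that one of the numbers $M_{v_\pm}(z,2s)$ is at most $CR^{-\alpha/2}$. Let $\eta=C'R^{-\alpha/2}$ with $C'$ large, and put $\bar v_\pm=(2-\bar p_\pm-\eta)_+$. These functions are Lipschitz and subharmonic. By \eqref{eq:compare} and $\alpha\le\frac12$, they satisfy $\bar v_+\bar v_-=0$ and $\bar v_\pm\le1$ on $\{|\xi-y|\le bR/2\}$. Moreover $v_\pm\le\bar v_\pm+2\eta$ on $B(y,bR/2)$.

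We may assume $\sqrt d\,r\le bR/4$, since $\Lambda\le1$. Lemma~\ref{lem:ACF}, with center $y$ and radii $\sqrt d\,r$ and $bR/4$, gives
\[
M_{v_+}(y,r)M_{v_-}(y,r)\le C(r/R)^2+CR^{-\alpha/2}\le C(r/R)^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $\cR_\theta=(\rho_2\vee\rho_3)^{[\theta]}$ and $\delta=((\epsilon/\chi)\vee R^\theta)/R$. We may assume $\delta\le\delta_0$. We use Proposition~\ref{prop:flux} with $r=R$, $\kappa=c_0/2$ and $z=x$. We have $L(y)\ge\epsilon/\chi$, and by \eqref{eq:env},
\begin{equation}\label{eq:Ltheta}
L(y)\ge(R+|y-x|)^\theta\ge\rho_2(y)\vee\rho_3(y).
\end{equation}
So \eqref{eq:H} holds. Also $x\in I$, because $B(x,\delta R)\subseteq U_0$.

Since $B(y_i,3L_i)$ meets $U_1$, we have $D_i+3\delta(R+D_i)>R$. Hence $D_i\ge R/2$ and $L_i\le3\delta D_i\le D_i/K_2$. By \eqref{eq:Ltheta} and Proposition~\ref{prop:ACF}, $\lambda_i\le CL_i/D_i\le C\delta$. Now \eqref{eq:flux} and \eqref{eq:total} give
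\[
f(x)^2\le C\delta^2\sum_i(R+D_i)^{2-d}m_i\le C\delta^2,
\]
which is \eqref{eq:sharp}.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $R'=\sqrt dR$ and $s=\epsilon/(10K)$. Take for $\cR'_\theta$ the maximum of a large constant, of $\rho_1^{[\theta/2]}$, and in case (B) of $2\bar\rho_{\theta/2}$. Then $\rho_1\le s$ within distance $3R'$ of $x$. We choose $c_1$ small in the course of the proof.

Let $U_0=\{z\in\Si:|z-x|_2\le R'\}$, and let $\{y_i\}$ be a maximal subset of $S$ with mutual distances larger than $10s$. It has at most $C(R/s)^{d-1}$ points. We have $\capa(B(y_i,s))\ge cs^{d-2}$, and adding one point to a set raises its capacity by at most $2d\le C\chi s^{d-2}$. So, given a large constant $C_2$, for small $c_1$ there are sets $Z_i\subseteq B(y_i,s)$ with
\begin{equation}\label{eq:Zi}
C_2\chi s^{d-2}\le\capa(Z_i)\le C\chi s^{d-2}.
\end{equation}
Put $\Sigma=\bigcup_iZ_i$. Each $z\in S$ lies in some $B(y_i,10s)$, and $(5K+10)s<\epsilon$. Lemma~\ref{lem:basic}(iii) with $r=5s$ therefore gives $P_z[H_\Sigma<\tau_\epsilon]\ge cC_2\chi\ge\chi$, for a suitable $C_2$. Thus $\Sigma\in\cS_{U_0,\epsilon,\chi}$. By \eqref{eq:lastexit} and \eqref{eq:green},
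\[
P_x[H_\Sigma<\infty]\le CR^{2-d}\sum_i\capa(Z_i)\le C\chi R/\epsilon,
\]
which is \eqref{eq:lower1}.

We turn to \eqref{eq:lower2}, with $f$ as in \eqref{eq:f}. Let $W=\bigcup_iB(y_i,2s)$ and $W^+=\bigcup_iB(y_i,2s+1)$. Let $\mu=f(z_0)$ be the minimum of $f$ over $W^+\setminus W$, attained at $z_0$. A walk started outside $W$ can only enter $W^+$ in $W^+\setminus W$, so
\begin{equation}\label{eq:outside}
f(z)\ge\mu+(1-\mu)P_z[H_{W^+}=\infty],\qquad z\notin W.
\end{equation}
In particular $f(x)\ge\mu$, and it remains to bound $\mu$ from below.

On $W^+$, the distance $|\cdot-x|_2$ differs from $R'$ by at most $3\sqrt d\,s$. Choose $y\in\Z^d$ with $|y-z_0|\le Cs$ and $|y-x|_2\ge R'+5\sqrt d\,s$, and let $F=B(y,s)$. The process $g(x,X_t)$ is a supermartingale. Hence, by \eqref{eq:hom} and $s\ge cR^\theta$, every $z\in F$ satisfies
\begin{equation}\label{eq:escape}
P_z[H_{W^+}<\infty]\le\frac{g(x,z)}{\min_{W^+}g(x,\cdot)}\le\big(1+CR^{\frac\theta2-1}\big)\Big(\frac{R'+3\sqrt d\,s}{R'+4\sqrt d\,s}\Big)^{d-2}\le1-\frac{cs}R.
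\end{equation}
By Lemma~\ref{lem:basic}, there are constants with $P_{z_0}[H_F<\tau_{C_3s}]\ge c_2$. On this event let $T=H_F$. Otherwise let $T$ be the first time $t\ge\tau_{C_3s}$ with $X_t\notin W$. In both cases $X_T\notin W$, and up to time $T$ the walk stays in $B(z_0,(C_3+5)s)$. This box meets a bounded number of the sets $Z_i$, each at distance at least $s$ from $z_0$. So \eqref{eq:Zi} and \eqref{eq:green} give $P_{z_0}[H_\Sigma\le T]\le C_4\chi$. By \eqref{eq:outside} and \eqref{eq:escape},
\[
\mu=E_{z_0}[f(X_T);T<H_\Sigma]\ge\mu(1-C_4\chi)+(1-\mu)(c_2-C_4\chi)\frac{cs}R.
\]
For $c_1\le c_2/(2C_4)$ this yields $\chi\mu\ge c(1-\mu)s/R$, and \eqref{eq:lower2} follows.\qed

\begin{remark}
(1) \emph{(Uniformly elliptic weights.)} Sections~\ref{sec:sub} and~\ref{sec:main} use only the properties of $\rho_0$ in Proposition~\ref{prop:input}. They apply unchanged to edge weights in $[\lambda_{\min},1]$ for which these properties hold, once the weights are inserted in the degrees, in $\Delta$, in the Dirichlet energy and in $j$. On the full lattice one can take $\rho_0$ constant, by \cite{Del99}. This gives the rate $C(\epsilon/(\chi2^{\ell_*}))^\gamma$ in \cite[Theorem~4.1]{CN21}, with $C$ and $\gamma$ depending only on $d$ and $\lambda_{\min}$.

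(2) \emph{(Scope of the optimal rate.)} The proof of Theorem~\ref{thm:sharp} applies to any model of type (S) that satisfies \eqref{eq:hom}. We do not prove \eqref{eq:hom} for correlated models. We also do not identify the best exponent $\gamma$ under the density condition \eqref{eq:density}, or the smallest admissible $\varrho_N$ for a general compact set $A$.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:ACF}}\label{sec:ACF}

Write $\mathbb B_t=\{|\xi|_2\le t\}$. We may assume that $r\le R/4$ and $M_+(r)M_-(r)>0$. The disjoint open sets $\{v_\pm>0\}$ then cannot cover the connected set $\mathbb B_r$, so $v_+$ and $v_-$ have a common zero in it. Move the origin to this point and replace $(r,R)$ by $(2r,R/2)$. This reduces the lemma to the case $v_\pm(0)=0$.

Let $F(t)=t^{-2}M_+(t)M_-(t)$. We must show that $F(r)\le CF(R)$. The Alt--Caffarelli--Friedman theorem (\cite{ACF84}, see \cite[Chapter~12]{CS05}) states that
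\[
\Phi(t)=t^{-4}\int_{\mathbb B_t}\frac{|\nabla v_+|_2^2}{|\xi|_2^{d-2}}\,\mathrm d\xi\int_{\mathbb B_t}\frac{|\nabla v_-|_2^2}{|\xi|_2^{d-2}}\,\mathrm d\xi
\]
is non-decreasing on $(0,R)$, and that $\Phi(R/2)\le CF(R)^2$. For $t\le R/4$ we distinguish two cases.

Suppose that one of the functions, say $v_+$, is positive on at most a fraction $2^{-d-2}$ of $\mathbb B_{2t}$. The mean value inequality gives $M_+(t)\le\frac14M_+(2t)$, and so $F(t)\le F(2t)$.

Otherwise each function vanishes on at least a fraction $2^{-d-2}$ of $\mathbb B_{2t}$. The mean value and Poincar\'e inequalities then give
\[
M_\pm(t)^2\le Ct^{-d}\int_{\mathbb B_{2t}}v_\pm^2\le Ct^{2-d}\int_{\mathbb B_{2t}}|\nabla v_\pm|_2^2,
\]
and so $F(t)^2\le C\Phi(2t)\le CF(R)^2$.

Apply this to $t=r,2r,4r,\dots$ until either the second case occurs or $t>R/4$. In the latter situation $F(t)\le16F(R)$. Either way, $F(r)\le F(t)\le CF(R)$.\qed

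\end{document}
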